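# A Short Construction of Sasakian-Einstein Metrics on Connected Sums of $S^2\times S^3$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boyer, Galicki and Nakamaye found many non-regular Sasakian-Einstein structures on $\#l(S^2\times S^3)$, $1\le l\le 7$, by a computer search followed by case-by-case estimates of singularities. We reprove their main theorem with a single equation, which gives infinitely many families with $l$ complex parameters for every $l\ge1$. The one estimate needed follows from two classical inequalities on $\mathbb P^2$ and one application of Hölder's inequality.

## 0. Introduction

The manifolds $\mathcal S_l=\#l(S^2\times S^3)$ are a basic testing ground for Einstein metrics in dimension five. Their regular Sasakian-Einstein structures come from smooth del Pezzo surfaces [FK], and so occur only for $l\le8$. Kähler-Einstein orbifolds give many more [BG]. Building on Demailly and Kollár [DK] and on Johnson and Kollár [JK], Boyer, Galicki and Nakamaye proved the following.

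**Theorem A** [BGN]: *For $1\le l\le7$ the manifold $\mathcal S_l$ carries the following mutually inequivalent non-regular Sasakian-Einstein structures.*

| $l$ | single structures | families with complex parameters | countably infinite series |
|---|---|---|---|
| 1 | 14 | | |
| 2 | 21 | two with 1 parameter | |
| 3 | | two with 2, four with 1 | one |
| 4 | 2 | two with 3, one with 2 | two, of complex families |
| 5 | | one with 4, one with 3 | two |
| 6 | | one with 5, one with 3 | two |
| 7 | | | one, of families with 5 parameters |

*Moreover, inequivalent structures have non-isometric Riemannian metrics.*

We follow the conventions of [BGN]. A Sasakian structure is counted as equivalent to its conjugate, obtained by reversing the Reeb field. A family with $n$ complex parameters consists of inequivalent structures whose cones form an $n$-dimensional holomorphic family of hypersurfaces.

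The proof in [BGN] lists weighted hypersurfaces by computer, tests a klt condition on them, and counts moduli separately in each case. Two other approaches have appeared since. Kollár [Ko] obtained infinitely many families with $l-1$ complex parameters for $l\ge6$, using the topology of Seifert bundles, a klt estimate on symmetric surfaces, and a deformation argument. Collins and Székelyhidi [CS] proved that K-stability yields Ricci-flat Kähler cone metrics. They deduced that $x^2+y^2+z^a+w^b=0$ has such a metric when $a<2b$ and $b<2a$; see also [LST]. K-stability has been applied to other cones with a two-torus action in [Su], and to well-formed surfaces $xy=f(z,w)$ in [LP, JKW].

We use no classification, deformation theory or K-stability, and the only singularities we have to examine are normal crossings of plane curves. Put $a_0=1$ and
$$U_l=\{(a_1,\dots,a_l)\in\mathbb C^l:\ 1<|a_1|<\dots<|a_l|,\ \operatorname{Im}a_1>0\}.$$
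This is a connected open subset of $\mathbb C^l$. Theorem A will follow at once from

**Theorem B:** *Let $l\ge1$. For each integer $p\ge2$ and each $a\in U_l$, the link of*
$$x^2+y^2=\prod_{j=0}^{l}\,(z^p-a_jw^{p+1})$$
*is diffeomorphic to $\mathcal S_l$ and carries a quasi-regular, non-regular Sasakian-Einstein structure. Different pairs $(p,a)$ give non-isometric metrics.*

The equations are deformations of examples in [CS]. The analytic method is due to Arezzo, Ghigi and Pirola [AGP], and was extended to orbifolds by Ghigi and Kollár [GK]. They lift an energy inequality from a Kähler-Einstein quotient and apply Hölder's inequality. The step added here is to take the inequality from a second cover of the quotient. Our orbifolds and $\mathbb P^2$ are both Galois covers of $\mathbb P(l+1,1,1)$, so invariant potentials can be moved to $\mathbb P^2$ for all $l$, $p$ and $a$.

No result of [BGN] is used. Our examples differ from theirs, and we do not reprove their auxiliary classification of log del Pezzo surfaces, which is not part of Theorem A.

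## 1. A Criterion for Kähler-Einstein Metrics

In this section we state the analytic results that we quote. Orbifolds may have isotropy along divisors, as in [BGK, GK].

Let $(\mathcal Z,\omega)$ be a compact Kähler orbifold of complex dimension two. A *Kähler potential* is a smooth function $\varphi$ with $\omega_\varphi=\omega+i\partial\bar\partial\varphi>0$. Its *energy* is
$$E_\omega(\varphi)=\frac{\int\varphi\,(\omega^2+\omega\wedge\omega_\varphi+\omega_\varphi^2)}{3\int\omega^2}.$$
(In [AGP, GK] the functional $-E_\omega$ is called $F^0_\omega$.) If $\omega\in2\pi c_1(\mathcal Z)$, let $\mu$ be the volume form of mass one whose Ricci form is $\omega$. Then $\omega_\varphi$ is Kähler-Einstein exactly when $\omega_\varphi^2$ is a constant multiple of $e^{-\varphi}\mu$.

**Theorem 1.1** [GK, Proposition 32]: *Let $\omega\in2\pi c_1(\mathcal Z)$ be a Kähler form, and let $G$ be a compact group of holomorphic isometries. Suppose there are $C_1,C_2>0$ such that*
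$$-E_\omega(\varphi)\ \ge\ C_1\sup\varphi-C_2$$
*for all $G$-invariant Kähler potentials with $\int e^{-\varphi}\mu=1$. Then some $\omega_\varphi$ is Kähler-Einstein.*

This is the classical continuity method, which also underlies the criterion of [DK]. The hypothesis bounds $\sup\varphi_t$ along the path $\omega_{\varphi_t}^2=\mathrm{const}\cdot e^{-t\varphi_t}\mu$.

On $\mathbb P^2$ we use coordinates $[t:u:v]$ and put
$$N=|t|^2+|u|^2+|v|^2,\qquad \omega_{FS}=i\partial\bar\partial\log N .$$
Let $dV$ be the Fubini-Study volume form of mass one, and write $E=E_{\omega_{FS}}$. Recall that $3\omega_{FS}$ is a Kähler-Einstein metric in $2\pi c_1(\mathbb P^2)$.

**Theorem 1.2:** *There are constants $\alpha,C>0$ such that every Kähler potential $\psi$ on $(\mathbb P^2,\omega_{FS})$ satisfies*

1. $\log\int e^{-3\psi}dV\le-3E(\psi)+C$,
2. $\log\int e^{-\alpha\psi}dV\le-\alpha\sup\psi+C$.

Part (1) is the Moser-Trudinger inequality of Ding and Tian [DT]; see also [GK, Theorem 30]. Part (2) is the positivity of Tian's $\alpha$-invariant [Ti, Proposition 2.1].

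By Richberg's theorem, a continuous $\omega_{FS}$-plurisubharmonic function is a uniform limit of Kähler potentials, and $E$ extends continuously to such functions [AGP, §2]. Hence Theorem 1.2 holds for them. So does the usual cocycle formula
$$E(\psi)-E(\psi_0)=\frac{\int(\psi-\psi_0)\,(\omega_{\psi_0}^2+\omega_{\psi_0}\wedge\omega_\psi+\omega_\psi^2)}{3\int\omega_{\psi_0}^2},\tag{1.3}$$
where $\omega_\psi=\omega_{FS}+i\partial\bar\partial\psi$. The products are Bedford-Taylor measures, which give no mass to complex curves [BT].

## 2. The Sasakian Geometry of the Links

Fix $l\ge1$, $p\ge2$, and distinct nonzero complex numbers $a_0,\dots,a_l$. Put
$$k=l+1,\qquad q=p+1,\qquad m=\frac{kpq}{2},\qquad P(u,v)=\prod_{j=0}^l(u-a_jv).$$
Note that $m$ is an integer, that $p$ and $q$ are coprime, and that $q<2p$. Let
$$f=x^2+y^2-P(z^p,w^q),\qquad X=\{f=0\}\setminus\{0\},\qquad L=X\cap S^7.$$
Away from the origin the $k$ curves $z^p=a_jw^q$ are smooth and disjoint, so $X$ is smooth.

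The group $\mathbb C^*$ acts effectively on $X$ by
$$\lambda\cdot(x,y,z,w)=(\lambda^mx,\lambda^my,\lambda^qz,\lambda^pw).$$
Let $\zeta$ be the holomorphic vector field generating this action, and let $\mathcal Z=X/\mathbb C^*$ be the quotient orbifold. The group $G=\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_p\times\mathbb Z_q$ multiplies the four coordinates by roots of unity. It acts on both $X$ and $\mathcal Z$.

The residue form
$$\Omega=\frac{dx\wedge dz\wedge dw}{y}$$
is holomorphic and nowhere zero on $X$, and has weight $I=p+q$. For a holomorphic $n$-form $\beta$ we write $|\beta|^2=i^{n^2}\beta\wedge\bar\beta$.

Define $\rho>0$ on $\mathbb C^4\setminus\{0\}$ by requiring that $\rho(\xi)^{-1}\cdot\xi\in S^7$, and put $\Phi_0=I\log\rho^2$. This function is smooth and $G$-invariant, and
$$\Phi_0(\lambda\cdot\xi)=\Phi_0(\xi)+I\log|\lambda|^2.\tag{2.1}$$
Therefore
$$\omega=i\partial\bar\partial\Phi_0\qquad\text{and}\qquad \mu=\mathrm{const}\cdot e^{-\Phi_0}|\iota_\zeta\Omega|^2$$
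descend to $\mathcal Z$. We choose the constant so that $\mu$ has mass one. The form $\omega$ is Kähler because $S^7$ is strictly pseudoconvex, and it is visibly the Ricci form of $\mu$. We are thus in the setting of Theorem 1.1.

**Theorem 2.2:** *The orbifold $\mathcal Z$ has a Kähler-Einstein metric $\omega_\varphi$.*

The proof is in the next section. The passage from $\mathcal Z$ to $L$ is standard [BG, BGK]. We include it because we need the description of the cone.

**Corollary 2.3:** *The link $L$ has a quasi-regular, non-regular Sasakian-Einstein structure. Its Kähler cone is the complex manifold $X$, and the dilations of the cone are given by the action of $\mathbb R^+\subset\mathbb C^*$.*

**Proof:** Put $\Phi=\Phi_0+\varphi$ and $r^2=e^{\Phi/3}$. By (2.1), the form
$$i\partial\bar\partial r^2=r^2\left(\tfrac13\,\omega_\varphi+\tfrac19\,i\partial\Phi\wedge\bar\partial\Phi\right)$$
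defines a Kähler cone metric on $X$ with the stated dilations. Its cube is a constant multiple of $e^\Phi\,i\partial\Phi\wedge\bar\partial\Phi\wedge\omega_\varphi^2$. Now $\omega_\varphi^2=\mathrm{const}\cdot e^{-\Phi}|\iota_\zeta\Omega|^2$ and $\partial\Phi\wedge\iota_\zeta\Omega=I\Omega$. So the cube is a constant multiple of $|\Omega|^2$, and the cone is Ricci-flat.

Hence $\{r=1\}\cong X/\mathbb R^+\cong L$ is Sasakian-Einstein, and its Reeb orbits are the orbits of $S^1\subset\mathbb C^*$. This circle acts freely where $zw\ne0$, and has isotropy of order $m>1$ at $(1,i,0,0)$. ∎

## 3. Proof of Theorem 2.2

We first move invariant potentials from $\mathcal Z$ to $\mathbb P^2$, and then apply Theorem 1.2. Put
$$\gamma=\frac{I}{pq}=\frac1p+\frac1q .$$

The map $(x,y,z,w)\mapsto(x^2,z^p,w^q)$ from $X$ onto $\mathbb C^3\setminus\{0\}$ is proper, and its fibres are the $G$-orbits. So a continuous $G$-invariant function $\Phi$ on $X$ determines a continuous function on $\mathbb C^3\setminus\{0\}$ by
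$$\Phi^\flat(t,u,v)=\Phi\left(t^{k/2},\ (P(u,v)-t^k)^{1/2},\ u^{1/p},\ v^{1/q}\right).\tag{3.1}$$
The choice of roots does not matter. Multiplying $(t,u,v)$ by $\lambda^{pq}$ corresponds to acting by $\lambda$ on $X$.

On the quotients by $\mathbb C^*$, this construction is descent followed by pullback along the maps
$$\mathcal Z\ \xrightarrow{\ [x^2:z^p:w^q]\ }\ \mathbb P(k,1,1)\ \xleftarrow{\ [t^k:u:v]\ }\ \mathbb P^2 .$$
Let $D\subset\mathbb P^2$ be the curve $tuv\,(P(u,v)-t^k)=0$. The two maps exhibit $\{xyzw\ne0\}\subset\mathcal Z$ and $\mathbb P^2\setminus D$ as finite unramified Galois covers of the same manifold. Thus a $G$-invariant form $\beta$ on $\mathcal Z$ gives a form $\beta^\flat$ on $\mathbb P^2\setminus D$. For forms of top degree,
$$\int_{\mathcal Z}\beta=c\int_{\mathbb P^2\setminus D}\beta^\flat,\tag{3.2}$$
where $c>0$ is the ratio of the degrees of the two covers.

For a $G$-invariant Kähler potential $\varphi$ on $\mathcal Z$, define
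$$\psi_0=\gamma^{-1}\Phi_0^\flat-\log N,\qquad \psi=\psi_0+\gamma^{-1}\varphi^\flat .$$
By (2.1) these are continuous functions on $\mathbb P^2$. We also need the following function on $\mathbb P^2\setminus D$:
$$h=N^{3-\gamma}\,|t|^{k-2}\,|u|^{2/p-2}\,|v|^{2/q-2}\,|P(u,v)-t^k|^{-1}.$$

**Lemma 3.3:** *The functions $\psi_0$ and $\psi$ are $\omega_{FS}$-plurisubharmonic, and*
$$E(\psi)=E(\psi_0)+\gamma^{-1}E_\omega(\varphi),\qquad \int_{\mathcal Z}e^{-\varphi}\mu=c'\int_{\mathbb P^2}e^{-\gamma\psi}h\,dV,$$
*where $c'>0$ does not depend on $\varphi$.*

**Proof:** Off $D$ we have $\omega_{\psi_0}=\gamma^{-1}\omega^\flat>0$ and $\omega_\psi=\gamma^{-1}(\omega_\varphi)^\flat>0$. A continuous function that is plurisubharmonic off a curve is plurisubharmonic, which gives the first assertion.

The measures in (1.3) give no mass to $D$. Applying (3.2) to the numerator and denominator of (1.3) therefore gives the formula for $E(\psi)$.

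Finally, the substitution in (3.1) turns $\Omega$ into a constant multiple of
$$t^{k/2-1}\,u^{1/p-1}\,v^{1/q-1}\,(P(u,v)-t^k)^{-1/2}\,dt\wedge du\wedge dv .$$
It turns $\zeta$ into $pq$ times the Euler field $\mathbf e$ of $\mathbb C^3$, and $e^{-\Phi_0-\varphi}$ into $N^{-\gamma}e^{-\gamma\psi}$. Since
$$dV=\mathrm{const}\cdot N^{-3}\,|\iota_{\mathbf e}(dt\wedge du\wedge dv)|^2,$$
we obtain $(e^{-\varphi}\mu)^\flat=\mathrm{const}\cdot e^{-\gamma\psi}h\,dV$. Now use (3.2). ∎

**Lemma 3.4:** *If $1\le s<q/(q-1)$, then $\int_{\mathbb P^2}h^s\,dV<\infty$.*

**Proof:** Since $k\ge2$, the factor $|t|^{k-2}$ is locally bounded. The curve $t^k=P(u,v)$ is smooth, because $P$ has no repeated factor, and it misses $[1:0:0]$. It meets each of the lines $u=0$ and $v=0$ in $k$ distinct points, because no $a_j$ is zero. So this curve and the two lines have simple normal crossings.

Along the three components, $h^s$ has poles of orders $s$, $2s(1-1/p)$ and $2s(1-1/q)$. Each is less than $2$, as $p<q$ and $q\ge3$. ∎

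**Proof of Theorem 2.2:** The inequality $q<2p$ says that $\gamma/3<1/q$. With $\alpha$ as in Theorem 1.2, we can therefore choose $\theta,\epsilon>0$ such that
$$3\theta+\alpha\epsilon=\gamma,\qquad \theta+\epsilon<\frac1q .$$
Put $s=(1-\theta-\epsilon)^{-1}$, so that $1<s<q/(q-1)$.

Let $\varphi$ be a $G$-invariant Kähler potential with $\int e^{-\varphi}\mu=1$. By Lemma 3.3 and Hölder's inequality,
$$\frac1{c'}=\int e^{-\gamma\psi}h\,dV\le\left(\int e^{-3\psi}dV\right)^{\theta}\left(\int e^{-\alpha\psi}dV\right)^{\epsilon}\left(\int h^s\,dV\right)^{1/s}.$$
The last factor is finite by Lemma 3.4. Taking logarithms and using Theorem 1.2, we get
$$-3\theta\,E(\psi)\ \ge\ \alpha\epsilon\sup\psi-C',$$
with $C'$ independent of $\varphi$. Now $E(\psi)=E(\psi_0)+\gamma^{-1}E_\omega(\varphi)$ and $\sup\psi\ge\gamma^{-1}\sup\varphi+\min\psi_0$. Hence
$$-E_\omega(\varphi)\ \ge\ \frac{\alpha\epsilon}{3\theta}\,\sup\varphi-C'',$$
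with $C''$ independent of $\varphi$, and Theorem 1.1 applies. ∎

**Remark 3.5:** The smallest weight is $p$, and $q<2p$ is the strict form of the Lichnerowicz bound $I\le3p$ of [GMSY]. On the other hand $2I>3p$, so the divisor $w=0$ violates the klt condition used in [BGN]. These examples are therefore outside the reach of that condition.

## 4. The Topology of the Links

**Proposition 4.1:** *The link $L$ is diffeomorphic to $\mathcal S_l$.*

**Proof:** The link is simply connected [Mil, Theorem 5.2]. It is spin, since it has trivial normal bundle in $S^7$. By Smale [Sm], a closed simply connected spin 5-manifold with $H_2\cong\mathbb Z^l$ is diffeomorphic to $\mathcal S_l$. So it suffices to compute $H_2(L)$, with integer coefficients.

Let $T$ be the monodromy on $H_3$ of the Milnor fibre of $f$. This fibre is 2-connected. Poincaré duality, Alexander duality and the Wang sequence give
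$$H_2(L)\cong H^3(L)\cong H_3(S^7\setminus L)\cong\operatorname{coker}(T-1).$$

Adding the square of a new variable suspends the Milnor fibre and changes the sign of the monodromy on reduced homology [ST, Ok]. We have added two squares. So $T$ is isomorphic to the monodromy $T_0$ on $H_1$ of the Milnor fibre of the plane curve $P(z^p,w^q)=0$.

Since $p$ and $q$ are coprime, the link $K\subset S^3$ of this curve has $k$ components. Thus $H_1(S^3\setminus K)\cong\mathbb Z^k$. The Milnor fibre of the curve is connected, so its Wang sequence gives
$$0\to\operatorname{coker}(T_0-1)\to\mathbb Z^k\to\mathbb Z\to0.$$
Therefore $H_2(L)\cong\mathbb Z^{k-1}=\mathbb Z^l$. ∎

## 5. The Moduli of the Metrics

We first show that the metric determines the Sasakian structure. This fact goes back to Tanno [Tan] and to Tachibana and Yu [TaYu]. We give the standard holonomy argument.

**Proposition 5.1:** *Let $l\ge1$. An isometry between two Sasakian metrics on $\mathcal S_l$ extends to a holomorphic or antiholomorphic isometry of their cones. In particular, it carries the first Sasakian structure to the second or to its conjugate.*

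**Proof:** By Gallot's theorem [Ga], the cone over a complete Riemannian manifold is flat or has irreducible holonomy. Our cones are not flat, since $\mathcal S_l$ is simply connected and is not a sphere.

By Schur's lemma, the parallel endomorphisms of the tangent bundle of such a cone form a real division algebra. It contains the complex structure $J$. It is not $\mathbb H$, because $4$ does not divide $6$. So it is $\mathbb C$, and $\pm J$ are the only parallel complex structures.

The isometry extends to the cones preserving $r$. It therefore preserves $J$, and with it the Reeb field $J(r\partial_r)$, up to sign. ∎

Now let $a_0=1$ and $a\in U_l$. Write $X_{p,a}$ for the cone, and $g_{p,a}$ for the metric on $L$ given by Corollary 2.3.

**Proposition 5.2:** *If $g_{p,a}$ and $g_{p',a'}$ are isometric, then $p=p'$ and $a=a'$.*

**Proof:** Apply Proposition 5.1, and compose with complex conjugation if necessary. We obtain a biholomorphism $\Theta:X_{p,a}\to X_{p',b}$, where $b=a'$ or $b=\overline{a'}$. It sends the generator of the $\mathbb R^+$-action to a positive multiple of the other generator. Being holomorphic, it does the same for the two circle actions, with the same multiple. Both circle actions are effective, so the multiple is $1$. Thus $\Theta$ is $\mathbb C^*$-equivariant.

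The hypersurface $X_{p,a}\cup\{0\}$ is normal. So a holomorphic function of weight $d$ on $X_{p,a}$ extends over the origin, and is the restriction of a polynomial of weight $d$. Since $p<q<\min(2p,m)$, the two smallest positive weights that occur are $p$ and $q$. The corresponding spaces of functions are $\mathbb Cw$ and $\mathbb Cz$. It follows that $p=p'$, and that $\Theta^*z$ and $\Theta^*w$ are nonzero multiples of $z$ and $w$.

The critical points of $(z,w):X_{p,a}\to\mathbb C^2$ are those with $x=y=0$. Its critical values therefore form the punctured curves $z^p=a_jw^q$. Comparing critical values under $\Theta$, we find
$$\{b_0,\dots,b_l\}=\{\kappa a_0,\dots,\kappa a_l\}$$
for some $\kappa\in\mathbb C^*$. Both lists are strictly increasing in absolute value, and $a_0=b_0=1$. Hence $\kappa=1$ and $b=a$. Since $a_1$ and $a'_1$ both have positive imaginary part, $b=\overline{a'}$ is impossible. So $a=a'$. ∎

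**Remark 5.3:** By the volume formula for weighted hypersurfaces [GMSY], the metric $g_{p,a}$ has volume
$$\frac{4\pi^3(2p+1)^3}{27\,(l+1)\,p^2(p+1)^2},$$
which strictly decreases with $p$. Volume is constant along a smooth path of Einstein metrics with fixed Einstein constant. So no such path joins families with different values of $p$.

Corollary 2.3 and Propositions 4.1 and 5.2 prove Theorem B.

To deduce Theorem A, note that row $l$ of its table asks for at most countably many families, each with at most $l$ complex parameters. Here a single structure counts as a family with no parameters. Give each required family its own value of $p$, and let $a$ range over a small complex ball in $U_l$ of the required dimension. By Theorem B the resulting structures on $\mathcal S_l$ are non-regular, Sasakian-Einstein and mutually inequivalent. The last assertion of Theorem A is Proposition 5.1. ∎
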